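\documentclass[a4paper,12pt]{article}
\usepackage{mathtools,amsfonts,amssymb,amsthm,enumerate,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{coC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Synchronisation and Null Lyapunov Exponents in Typical Random Products of Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For an i.i.d.~product of finitely many (at least two) diffeomorphisms of a compact manifold, we prove that the sign of the maximal Lyapunov exponent $\lambda$ typically decides the question of synchronisation. After almost every $C^\infty$-small perturbation of the maps, the following holds for every choice of positive probabilities. Subject to two necessary accessibility conditions, the system is stably synchronising if $\lambda<0$, synchronising in the mean but not almost surely if $\lambda=0$, and neither if $\lambda>0$. This is Baxendale's trichotomy for hypoelliptic SDEs, with the noise reduced to one coin toss per step. We then prove that null exponents can always be removed: for fixed probabilities, the systems whose ergodic stationary measures are all hyperbolic are $C^1$-dense, in every dimension.
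\end{abstract}

\setcounter{section}{-1}

\section{Introduction and Review}

This Introduction describes the problem and states our results. It then reviews earlier work, and ends with a comparison with Baxendale's results, which includes an outline of the proofs.

In Section~1 we define our perturbations and show that, although they are chosen once and for all, they act in some respects like noise that is renewed at each step. Section~2 draws the consequences for stationary measures. The main results are proved in Section~3. Section~4 gives an example in which all three regimes occur.

\subsection{Synchronisation, Lyapunov Exponents and Our Results}

\subsubsection{Random products and synchronisation}

Let $M$ be a compact connected smooth manifold without boundary, of dimension $d\geq1$. Let $g=(g_1,\dots,g_m)$ be a tuple of diffeomorphisms of $M$, with $m\geq 2$, and let $p=(p_1,\dots,p_m)$ be a probability vector with positive entries. At each step we apply $g_i$ with probability $p_i$, independently of the past. We write $x_n,y_n$ for the trajectories of $x,y$ under the \emph{same} realisation of this noise.

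We use the terminology of Newman [New14]. The system is \emph{synchronising} if $\dist(x_n,y_n)\to0$ almost surely, for all $x,y$. A trajectory is \emph{stable} if the images of some neighbourhood of its initial point have diameters tending to $0$. A synchronising system is \emph{stably synchronising} if the trajectory of each point is almost surely stable. In addition, we call the system \emph{synchronising in the mean} if $\frac1n\sum_{j<n}\dist(x_j,y_j)\to0$ almost surely, for all $x,y$.

A set is \emph{invariant} if each $g_i$ maps it into itself, and \emph{minimal} if it is minimal among non-empty closed invariant sets. Theorem~3.2.1 of [New14] says that the system is stably synchronising if and only if
\begin{enumerate}[\indent (i)]
\item it has only one minimal set $K$;
\item any two points of $K$ can be brought arbitrarily close together by compositions of the $g_i$;
\item with positive probability, some trajectory in $K$ is stable.
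\end{enumerate}

\subsubsection{The problem of the null exponent}

Condition (iii) holds when the maximal Lyapunov exponent $\lambda$ is negative. One would like to know that $\lambda$ tells the whole story. In general it does not: a single map with a non-hyperbolic sink and an irrational rotation both have $\lambda=0$. Section~0.2.5 of [New14] identifies two difficulties. It is very hard to determine what happens when $\lambda=0$. Moreover, in view of the robustly vanishing exponents found in [BBD14], it is not clear that this case is exceptional. We address both.

\subsubsection{Our main results}

In Section~1.1 we define a random perturbation of any given tuple of smooth diffeomorphisms. It can be taken as $C^\infty$-small as we wish. The \emph{sample measure} of a stationary measure $\rho$ is the almost sure limit of $(g_{i_1}\circ\dots\circ g_{i_n})_*\rho$, where the $i_j$ are independent with law $p$.

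\begin{thA}
Almost every perturbation $g$ of any given tuple has the following properties, for all $p$ simultaneously. There are finitely many minimal sets, each carries exactly one stationary probability measure, and the trajectory of each point almost surely equidistributes towards one of these measures. Let $K$ be a minimal set, and let $\lambda$ be the maximal Lyapunov exponent of its measure.
\begin{enumerate}[\indent (a)]
\item If $\lambda<0$, the sample measure has finite support, and the trajectory of each point of $K$ is almost surely stable.
\item If $\lambda=0$, the sample measure has finite support, yet $\PP(\dist(x_n,y_n)\to0)=0$ for all distinct $x,y\in K$.
\item If $\lambda>0$, the sample measure has no atoms, and $\PP(\dist(x_n,y_n)\to0)=0$ for all distinct $x,y\in K$.
\end{enumerate}
Furthermore,
\begin{align*}
\textrm{stably synchronising}\iff\textrm{synchronising}&\iff\textrm{(i), (ii) and }\lambda<0,\\
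\textrm{synchronising in the mean}&\iff\textrm{(i), (ii) and }\lambda\leq0.
\end{align*}
\end{thA}

Since the exceptional set does not depend on $p$, the theorem describes the passage from synchronisation to chaos as $p$ varies. In particular case (b) does occur (Section~4). For fixed $p$, however, it is never robust. We call an ergodic stationary measure \emph{hyperbolic} if none of its $d$ Lyapunov exponents is zero.

\begin{thB}
Fix $p$. Every tuple of $C^1$ diffeomorphisms of $M$ can be $C^1$-approximated by a smooth tuple which satisfies the conclusions of Theorem~A and whose ergodic stationary measures are all hyperbolic.
\end{thB}

\begin{coC}
Fix $p$, and let $\mathcal U$ be a $C^1$-open set of tuples satisfying (i). On an open and dense subset of $\mathcal U$, all ergodic stationary measures are hyperbolic, and one of the following holds.
\begin{itemize}
\item The trajectory of each point is almost surely stable. In this case (ii) alone is necessary and sufficient for stable synchronisation.
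\item $\PP(\dist(x_n,y_n)\to0)=0$ for all distinct $x,y\in M$.
\end{itemize}
\end{coC}

We do not know whether Theorem~B holds in the $C^r$ topology for $r>1$. Nor do we prove openness without condition (i).

\subsection{A Review of Related Results}

\subsubsection{Synchronisation}

When $\lambda<0$, the finiteness of the support of the sample measure is due to Le~Jan [LeJan87], and the rest of case (a) follows from [New14]. See [BM24] for the statistical theory of this case. On the circle, much more is known without any smoothness ([KN04], [Mal17]).

The cases $\lambda=0$ and $\lambda>0$ were treated for SDEs satisfying H\"ormander conditions by Baxendale and Stroock ([BS88], [Bax91]). The null case has since been analysed for isotropic flows [CGS15] and for random circle endomorphisms with absolutely continuous noise [GHL25].

\subsubsection{Stationary measures and their exponents}

For absolutely continuous noise, the finiteness of the set of ergodic stationary measures is well understood (see [Ara00]). For finitely many maps, there are strong rigidity, mixing and equidistribution theorems that take hyperbolicity or expansion on average as a hypothesis ([BRH17], [DD25], [BZ26]).

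The density results for non-zero exponents that are closest to Theorem~B concern volume-preserving maps. They either treat the exponents of the volume alone ([OP18], [BM18]), or do not control the number of maps [Pot21]. Theorem~B concerns every ergodic stationary measure, and $m$ is fixed. It fails for $m=1$, since there are $C^1$-open sets of diffeomorphisms with non-hyperbolic ergodic measures [KN07]. It also shows that the phenomenon of [BBD14], which concerns general invariant measures of the skew product, cannot occur $C^1$-robustly for stationary measures with fixed $p$.

\subsection{Comparison of Baxendale's results with our results}

Baxendale's method is to correct $\log\dist(x_n,y_n)$ by a function on the projective bundle, so that near the diagonal it becomes almost a martingale with drift $\lambda$. Section~3.1 follows this method. For SDEs, the correcting function is supplied by hypoellipticity. Our transition probabilities are purely atomic, and most of our work goes into replacing hypoellipticity.

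The perturbation is a sum of independent bumps at all scales. Such perturbations are familiar from work on prevalence [HSY92] and transversality [Tsu05]. We first show that trajectories rarely meet the same small bump twice, using Stallings' foldings [Sta83] and a condition modelled on the bicycle-free graphs of [MOP20]. An average over trajectories therefore behaves like an average over bumps (Lemma~1.3.1).

We apply this to a test function which itself measures how well two trajectories can be coupled. An entropy estimate in the spirit of [KV83] shows that this function is small at most points, for every stationary measure and whatever its exponents may be. The result is an asymptotic coupling that plays the part of the asymptotic strong Feller property of [HM06], and it yields the correcting function.

For Theorem~B we add a rapid oscillation, which changes derivatives while hardly moving points. The removal of null exponents by local perturbation goes back, for partially hyperbolic maps, to [SW00] and [BB03]. Here there is no dominated splitting, and we cannot predict the sign of the change. Instead we show that if no oscillation had any effect, a certain function of a matrix would be a null Lagrangian, and hence a polynomial (cf.~[Bal77]). This is impossible, because on scalar matrices it is a logarithm.

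\section{Randomly Perturbed Systems}

\subsection{Basic definitions}

For $0\leq j\leq d$, let $X_j$ be the bundle of flags $E_1\subset\dots\subset E_j\subset T_xM$ with $\dim E_i=i$. So $X_0=M$, and $X_1$ is the projective bundle. Let $X_*$ be the bundle of non-zero tangent vectors modulo multiplication by $e$. The letter $X$ denotes any of these compact manifolds. Diffeomorphisms of $M$ act on $X$, and we set $P\phi=\sum_ip_i\,\phi\circ g_i$. We write $P^n(a)$ for the law of the trajectory of $a\in X$ at time $n$, and similarly for other Markov operators. For a word $w=i_1\dots i_n$, let $g_w=g_{i_n}\circ\dots\circ g_{i_1}$.

Stationary measures are always probability measures. We use the following standard facts.
\begin{enumerate}[\indent (S1)]
\item The support of a stationary measure is invariant, and every non-empty closed invariant set carries an ergodic stationary measure. For each initial point, almost surely all limit points of the empirical measures of the trajectory are stationary [Bre60]. The same holds for the two-point motion on $M\times M$.
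\item If $\rho$ has sample measure $\mu$, then the law of the two-point motion started from $\rho\otimes\rho$ converges to the stationary measure $\rho^{(2)}=\E[\mu\otimes\mu]$ ([LeJan87], [Bax91]).
\item For a linear isomorphism $A$ and a flag $a$, let $l_j(A,a)$ be the logarithm of the norm of the induced map $E_j/E_{j-1}\to AE_j/AE_{j-1}$. Put $\phi_j(a)=\sum_ip_i\,l_j(Dg_i,a)$. If $\nu$ is an ergodic stationary measure on $X_d$ projecting to $\rho$, the numbers $\int\phi_j\,d\nu$ are the Lyapunov exponents of $\rho$, in some order. The maximal exponent equals $\int\phi_1\,d\nu$ for some stationary $\nu$ on $X_1$ projecting to $\rho$ (see [Arn98]).
\end{enumerate}

Embed $M$ in some $\R^D$, and let $\pi$ be the nearest-point projection onto $M$. Our scales are
\[ \delta_k=2^{-k},\qquad \eps_k=k^{-k},\qquad r_k=e^{-k^2},\qquad \ell_k=\lceil(\log k)^2\rceil, \]
and we often omit the index. Let $Z_k$ be a maximal $\delta_k$-separated subset of $M$. For $z\in Z_k$, take a smooth function $\psi_{k,z}$ equal to $1$ on $B(z,3\delta)$ and supported in $B(z,4\delta)$, with $C^j$-norm at most $C_j\delta^{-j}$ for each $j$.

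\begin{defi}
Let $f=(f_1,\dots,f_m)$ be a tuple of smooth diffeomorphisms, and let $k_0$ be large. Let $\alpha_{i,k,z}$ be i.i.d.~random affine maps of $\R^D$, whose law has a smooth compactly supported density. We call them the \emph{variables of level $k$}, and denote the joint law of all the variables by $\Q$. The \emph{perturbation} of $f$ is
\[ \tilde f_i(x)=\pi\Big(f_i(x)+\sum_{k\geq k_0}\eps_k\sum_{z\in Z_k}\psi_{k,z}(x)\,\alpha_{i,k,z}(x)\Big). \]
\end{defi}

The bumps of each level have bounded overlap. So the $\tilde f_i$ lie in a $C^\infty$-bounded set of diffeomorphisms, and tend to $f_i$ in $C^\infty$ as $k_0\to\infty$.

For the sake of Theorem~B, we work throughout with the slightly more general tuple
\[ g_i=\tilde f_i\circ h, \]
where $h$ is a deterministic smooth diffeomorphism with $\|Dh^{\pm1}\|<2$. Theorem~A concerns $h=\mathrm{id}$, but we prove it for every $h$. Let $L\geq2$ be a Lipschitz constant on $M$ for all possible $g_i^{\pm1}$. We say that $\alpha_{i,k,z}$ is \emph{located at} $h^{-1}z$. The following hold with constants independent of $h$.
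\begin{enumerate}[\indent (P1)]
\item Changing the variables of level $k$ moves $g_i$ by at most $C\eps$. Those located further than $10\delta$ from $x$ do not affect $g_i$ near $x$.
\item For each $x$ and $i$ there is a variable $\alpha_{i,k,z}$, located within $2\delta$ of $x$, such that given all the other variables, $g_ix$ has a density bounded by $C\eps^{-d}$.
\item Given the variables of levels other than $k$, the point $\tilde f_ia\in X$ has a density of $W^{1,1}$-norm at most $C/\eps$. As an element of $L^1$, this density is $(C/\eps)$-Lipschitz in $a$.
\end{enumerate}
Property (P1) is clear. For the others, choose a bump equal to $1$ near the base point, and condition on everything except $u=\eps\alpha_{i,k,z}$. The map $(a,u)\mapsto\tilde f_ia$ has bounded derivatives of all orders. It is uniformly a submersion in $u$, because $u$ controls the value and the derivative of $\tilde f_i$ independently. This gives (P2). A derivative in $a$, or in the target, can be exchanged for a derivative in $u$, and integration by parts then gives (P3).

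We say that events $\mathcal E_k$ hold \emph{eventually, uniformly in $h$} if $\Q(\bigcap_{k\geq k_1}\mathcal E_k)\to1$ as $k_1\to\infty$, uniformly in $h$.

\subsection{Coincidences between trajectories}

\begin{prop}\label{coin}
The following property holds eventually, uniformly in $h$.
\begin{itemize}
\item[$(N_k)$] For all $x,y\in M$, at most $4\ell+1$ words $w$ of length $\ell$ satisfy $\dist(g_wx,y)\leq\sqrt\delta$. For all $x$ and $1\leq s\leq\ell$, at most $s$ words $wu$ of length $\ell$ with $|u|=s$ satisfy $\dist(g_wx,g_{wu}x)\leq\sqrt\delta$.
\end{itemize}
\end{prop}

Put $\kappa=(4\ell+1)(\max_ip_i)^\ell$, which decays faster than any power of $k$. By the Markov property at time $j-\ell$, property $(N_k)$ implies that for all $x,y$,
\begin{equation}\label{nc}
\PP(\dist(x_j,y)\leq\sqrt\delta)\leq\kappa,\qquad \PP(\dist(x_j,x_{j'})\leq\sqrt\delta)\leq\kappa\qquad(j\geq\ell,\ 0\leq j'<j).
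\end{equation}
In particular, if $(N_k)$ holds for all large $k$ then stationary measures have no atoms.

In the proof, a \emph{graph} is finite and connected, with oriented edges labelled by $1,\dots,m$. Its \emph{rank} is that of its fundamental group. It is \emph{folded} if no two edges with the same label have the same initial vertex or the same terminal vertex. Any graph can be folded by repeatedly merging such pairs of edges. Reading labels maps the fundamental group to the free group on $m$ letters. Folding does not change the image, and for a folded graph the map is injective [Sta83].

A \emph{tangle} is a folded graph of rank at least $2$. A \emph{bicycle} is a tangle of rank $2$ with no vertex of degree $1$. Every tangle contains a bicycle.

A \emph{$\gamma$-realisation} of a graph assigns a point $x_v\in M$ to each vertex, so that both $\dist(g_ix_u,x_v)$ and $\dist(x_u,g_i^{-1}x_v)$ are at most $\gamma$ for each edge from $u$ to $v$ labelled $i$. Identifying two vertices whose points are within $2\gamma$ leaves a $5L\gamma$-realisation. This applies to each step of folding. So for a graph with at most $E$ edges, such identifications and foldings multiply $\gamma$ by at most $(5L)^E$ in total.

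\begin{lemma}\label{sep}
Let $k$ be large and $E\leq k$. With $\Q$-probability at least $1-\eps_k$, no tangle with at most $E$ edges has an $\eps_k^{3E}$-realisation whose points are $100\delta_k$-separated.
\end{lemma}

\begin{proof}
Let $\gamma=\eps^{3E}$, and fix a tangle with $V$ vertices and $E'>V$ edges. At the cost of a constant factor in $\gamma$, we may place the vertices on a fixed $\gamma$-net. There are at most $(C\gamma^{-d})^V$ placements.

Fix a separated placement, and choose for each edge the variable given by (P2) at its initial point. Distinct edges with the same label have distinct initial vertices, so each chosen variable affects only its own edge. The placement is therefore a realisation with probability at most $(C\gamma/\eps)^{dE'}$. Summing over placements gives at most $C^E\gamma^d\eps^{-dE}\leq(C\eps^2)^E$. There are at most $(Ck^2)^E$ tangles to consider.
\end{proof}

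Identify two distinct vertices of a bicycle $T$, and fold. The result $T'$ has rank $2$ or $3$, and no vertex of degree $1$. Suppose its rank is $3$. Then its vertices of degree at least $3$ cut it into at most six arcs. Deleting the longest arc leaves Euler characteristic $-1$, so $T'$ contains a bicycle with at most $\frac56$ of its edges. A \emph{reduction} is the passage from $T$ to $T'$ if $T'$ has rank $2$, and to such a smaller bicycle otherwise.

\begin{lemma}\label{red}
A sequence of reductions starting from a bicycle with at most $E$ edges has length $O((\log E)^2)$.
\end{lemma}

\begin{proof}
It suffices to show that $s=O(\log E)$ for any sequence $T_0\to\dots\to T_s$ in which rank $3$ never occurs and $T_s$ has more than half as many edges as $T_0$. The maps are surjective and locally injective, and none is injective on vertices.

Some edge of $T_s$ has just one preimage in $T_0$, and hence in each $T_j$. Delete these edges, keeping their endpoints, to obtain $U_0\to\dots\to U_s$. Each $U_j$ has one or two components, each of rank $1$. Let $\Pi_j$ be the product, over the components, of twice the length of the cycle.

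Each cycle of $U_j$ wraps a whole number of times round a cycle of $U_{j+1}$. If this number is $1$, the map is injective on that component, since it lifts to an equivariant embedding of universal covers. So at each step either two components merge, or some cycle wraps at least twice. In both cases $\Pi_{j+1}\leq\Pi_j/2$. Since $2\leq\Pi_j\leq4E^2$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coin}]
We may assume that the conclusion of Lemma~\ref{sep} holds for all large $k$ and all $E\leq k$. For large $E$, put $s=\lceil(\log E)^3\rceil$, $k_j=E^{2j}$ and $\gamma_j=\eps_{k_j}^{3E}$. Then $100(5L)^E\delta_{k_{j+1}}\leq\gamma_j$ for $1\leq j\leq s$.

A $\gamma_{j+1}$-realisation of a bicycle with at most $E$ edges has two points within $100\delta_{k_{j+1}}$. So some reduction of the bicycle has a $\gamma_j$-realisation. By Lemma~\ref{red} this cannot happen $s$ times in a row. Hence no tangle with at most $E$ edges has a $\gamma_{s+1}$-realisation. Now $\log\log(1/\gamma_{s+1})=O((\log E)^4)$. So for large $k$, no tangle with at most $3\ell$ edges has an $e^{-\sqrt k}$-realisation. By folding, any graph with at most $3\ell$ edges that has an $L\sqrt\delta$-realisation has cyclic image in the free group.

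Suppose $w,w',w''$ are as in the first part of $(N_k)$. They give three paths from $x$ to $y$, so $w'w^{-1}$ and $w''w^{-1}$ commute. Thus for fixed $w$ all the elements $w'w^{-1}$ lie in one cyclic subgroup. Such a subgroup has at most $4\ell+1$ elements of length at most $2\ell$.

Suppose $wu$ and $w'u'$ are as in the second part. Then $wuw^{-1}$ and $w'u'w'^{-1}$ commute. Both have exponent sum $s\neq0$, so they are equal. Hence $u'$ is a cyclic permutation of $u$. If $u'=u$, then $w^{-1}w'$ commutes with $u$ and has exponent sum $0$, so $w'=w$.
\end{proof}

\subsection{Frozen noise and fresh noise}

Let $\tilde P$ be the Markov operator of one step in which the variables of level $k$ are drawn afresh. That is, $\tilde P(a)=\sum_ip_iq_i(a)$, where $q_i(a)$ is the law of $g_ia$ given the other levels. Let $W_k$ be the Wasserstein distance for the metric $\min(1,\dist/r_{k+1})$, and put
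\[ R_k=\frac1{k^{10}}\sum_{j=0}^{k^{10}-1}P^j,\qquad \Gamma_k(a,b)=W_k(R_k(a),R_k(b)). \]

\begin{lemma}\label{fresh}
Fix $X$ and an integer $A\geq10$. Let $\mathcal F_k$ be a deterministic family of at most $\exp(k^A)$ functions $X\to[0,1]$, with Lipschitz constants at most $\exp(k^A)$. Suppose that $h$ is $e^{k^2}$-Lipschitz on $X$. If $k$ is large (independently of $h$ and $\mathcal F_k$), then outside an event of $\Q$-probability at most $e^{-k}$, property $(N_k)$ implies
\[ \|P^{\ell+1}\Phi-P^\ell\tilde P\Phi\|_\infty\leq k^{-A}. \]
This holds simultaneously for all $p$ with $\min_ip_i\geq1/A$, and for all $\Phi$ of the form $P^j\phi$ (with $\phi\in\mathcal F_k$, $0\leq j\leq k^A$) or $\Gamma_k(\cdot,c)$ (with $c\in X$).
\end{lemma}

Note that $\Phi$ itself depends on $g$, including its variables of level $k$.

\begin{proof}
The difference, evaluated at $a\in X$, is Lipschitz in $(a,c,p)$ with constant $\exp(k^{O(1)})$. So we may restrict these parameters to deterministic nets, and replace $k^{-A}$ by $4\beta$, where $\beta=k^{-A}/8$. This leaves at most $\exp(k^{A'})$ cases, for some $A'$. Fix one case, and condition on the levels other than $k$.

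Let $B$ be a large power of $k$. Draw a \emph{sample} consisting of independent random words $w_1,\dots,w_B$ of length $\ell$ and letters $i_1,\dots,i_B$, all letters having law $p$. Put $a_b=g_{w_b}a$. The \emph{reference paths} are the trajectories of the base point of $a$ under the words $w_b$, computed with the variables of level $k$ set to zero. Let $\bar x_b$ be their endpoints. Whatever the values of these variables, the true paths stay within $CL^\ell\eps\leq\delta$ of the reference paths.

Let $\mathcal V_b$ be the set of variables of level $k$ located within $20\delta$ of $\bar x_b$. Let $\Phi^\circ$ be $\Phi$ computed with all the variables in $\bigcup_b\mathcal V_b$ set to zero. For a function $\Psi$, write
\[ \Sigma(\Psi)=\frac1B\sum_{b=1}^B\Big(\Psi(g_{i_b}a_b)-\int\Psi\,dq_{i_b}(a_b)\Big). \]
Call the sample \emph{tidy} if each $\bar x_b$ is at least $100\delta$ from all the other points of all the reference paths.

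\emph{First fix a tidy sample.} The sets $\mathcal V_b$ are disjoint. Condition on the variables outside their union. By (P1), this determines the points $a_b$ as well as $\Phi^\circ$, and the points $g_{i_b}a_b$ are independent with laws $q_{i_b}(a_b)$. By Hoeffding's inequality, $|\Sigma(\Phi^\circ)|>\beta$ with $\Q$-probability at most $2e^{-2\beta^2B}$.

\emph{Now fix $g$ instead}, and suppose that $(N_k)$ holds but $|P^{\ell+1}\Phi(a)-P^\ell\tilde P\Phi(a)|>4\beta$. By \eqref{nc}, the sample is tidy except with probability $B^2(\ell+1)\kappa$. By Chebyshev's inequality, $|\Sigma(\Phi)|>3\beta$ except with probability $1/(\beta^2B)$.

It remains to compare $\Phi$ with $\Phi^\circ$. Let $H(c')$ be the probability that the trajectory of $c'$, projected to $M$, visits $\bigcup_bB(\bar x_b,40\delta)$ by time $k^A$. Until such a visit, it is unaffected by $\bigcup_b\mathcal V_b$. So $|\Phi-\Phi^\circ|\leq H+H(c)$, where the last term is needed only for $\Phi=\Gamma_k(\cdot,c)$. We claim that each of
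\[ H(c),\qquad H(g_{i_b}a_b),\qquad \int H\,dq_{i_b}(a_b) \]
has mean $O(Bk^A\kappa)$ over the sample. For a ball whose centre is independent of the starting point, this follows from the first part of \eqref{nc}. The only remaining case is the $b$-th ball, for a trajectory starting within $C\eps$ of the base point of $g_{i_b}a_b$. For $\ell$ steps this trajectory stays within $\delta$ of the continuation of the $b$-th path, and we use the second part of \eqref{nc}. At later times we use the first part. This proves the claim.

So for such $g$, with probability at least $\frac12$ the sample is tidy and $|\Sigma(\Phi^\circ)|>\beta$. By Fubini's theorem, such $g$ have $\Q$-probability at most $4e^{-2\beta^2B}$. Taking $B$ to be a large enough power of $k$, we can sum over all the cases.
\end{proof}

Define $D_k(a)=\int\Gamma_k(\cdot,a)\,dP^{\ell+1}(a)$. This measures how much the first $\ell+1$ steps of the noise affect the subsequent statistics of the trajectory.

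\begin{cor}\label{equi}
For each $h$, the following holds $\Q$-almost surely. For every $X$, $p$ and $A$, for all large $k$ and all $a,b\in X$ with $\dist(a,b)\leq r_k$,
\begin{align}
|P^j\phi(a)-P^j\phi(b)|&\leq k^{-A}\qquad(\phi\textrm{ $1$-Lipschitz},\ 0\leq j\leq k^A),\label{eq}\\
\Gamma_k(a,b)&\leq D_k(a)+k^{-3}.\label{cp}
\end{align}
For $X=M$ and fixed $p$, property \eqref{cp} holds eventually, uniformly in $h$.
\end{cor}

\begin{proof}
By (P3), $P^\ell\tilde P(a)$ and $P^\ell\tilde P(b)$ differ by at most $C^\ell r_k/\eps_k$ in total variation. This decays faster than any power of $k$, and on $M$ the constant is independent of $h$. So Lemma~\ref{fresh} gives $|P^{\ell+1}\Phi(a)-P^{\ell+1}\Phi(b)|\leq3k^{-A}$ for its test functions.

For \eqref{eq}, the case $j\leq\ell$ is immediate. For $j>\ell$, note that the $1$-Lipschitz functions, modulo constants, have a $k^{-A-1}$-net of size $\exp(k^{O(1)})$. Rescale this net to take values in $[0,1]$, and apply the lemma with a larger $A$.

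For \eqref{cp}, take $\Phi=\Gamma_k(\cdot,a)$. The measures $R_k(b)$ and $P^{\ell+1}R_k(b)$ differ by at most $(\ell+1)k^{-10}$ in total variation. By convexity of $W_k$,
\[ \Gamma_k(b,a)\leq(\ell+1)k^{-10}+P^{\ell+1}\Phi(b)\leq P^{\ell+1}\Phi(a)+k^{-3}.\qedhere \]
\end{proof}

\begin{defi}
We call $g$ \emph{typical} if it satisfies $(N_k)$ for all large $k$, together with the almost sure conclusion of Corollary~\ref{equi}.
\end{defi}

\section{Stationary Measures}

In this section $g$ is typical and $p$ is arbitrary.

\subsection{Asymptotic coupling}

\begin{lemma}\label{ent}
For $k$ larger than a constant depending only on $X$, every stationary measure $\nu$ on $X$ satisfies $\int D_k\,d\nu\leq k^{-3}$.
\end{lemma}

\begin{proof}
Let $t=(\ell+1)k^{-10}$. Take a partition $\mathcal P$ of $X$ into $\exp(O(k^2))$ sets of diameter at most $tr_{k+1}$. Let $\mathrm{Ent}$ and $\mathrm{KL}$ denote entropy and relative entropy with respect to $\mathcal P$. Let $a$ have law $\nu$, and let $a'$ be its position after $\ell+1$ steps. Since $a'$ also has law $\nu$,
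\[ \E\,\mathrm{KL}\big(R_k(a')\,\|\,P^{\ell+1}R_k(a)\big)=\E\big[\mathrm{Ent}(P^{\ell+1}R_k(a))-\mathrm{Ent}(R_k(a))\big]. \]
The two measures on the right differ by at most $t$ in total variation. So the right-hand side is $O(t\log(|\mathcal P|/t))=O(tk^2)$. By Pinsker's inequality, $\E\,\Gamma_k(a',a)\leq 2t+O(k\sqrt t)\leq k^{-3}$.
\end{proof}

Suppose \eqref{cp} and Lemma~\ref{ent} hold for all $k\geq k_1$, where $k_1\geq8$. Put
\[ G(a)=\sum_{k\geq k_1}R_{k_1}\cdots R_{k-1}(D_k+k^{-3})(a). \]
Then $\int G\,d\nu\leq1/k_1$ for every stationary $\nu$. So $G\leq2/k_1$ on a set of positive $\nu$-measure.

Let $\dist(a,b)\leq r_{k_1}$. We couple the steps $R_{k_1},R_{k_1+1},\dots$ from $a$ and $b$ in turn. If the two points are within $r_k$ before the step $R_k$, then \eqref{cp} bounds the probability that an optimal coupling leaves them more than $r_{k+1}$ apart. Summing these bounds, we find that for every $k\geq k_1$:
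\begin{equation}\label{ac}
\begin{gathered}
R_{k_1}\cdots R_{k-1}(a)\textrm{ and }R_{k_1}\cdots R_{k-1}(b)\textrm{ can be coupled so that}\\
\textrm{the two points are within $r_k$ with probability at least }1-G(a).
\end{gathered}
\end{equation}

Let $T_k=R_1\cdots R_{k-1}$. Since the factors commute and the last one is a long average, $\|PT_k-T_k\|\to0$ and $\|R_{k_1}\cdots R_{k-1}-T_k\|\to0$. In particular, all weak limit points of $T_k(b)$ are stationary.

\begin{prop}\label{fin}
\begin{enumerate}[(a)]
\item With $k_1$ as above, the support of each ergodic stationary measure on $X$ contains a point $a$ such that $B(a,r_{k_1})$ is null for every other ergodic stationary measure.
\item There are finitely many ergodic stationary measures on $X$. Their supports are disjoint, and are precisely the minimal sets.
\item For each minimal set $K\subset X$ and $\zeta>0$, there is a neighbourhood $U$ of $K$ such that for $b\in U$, every limit point of $T_k(b)$ gives $K$ mass at least $1-\zeta$.
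\item The trajectory of each point almost surely equidistributes towards an ergodic stationary measure.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\nu$ be ergodic. By the mean ergodic theorem, there is a subsequence along which $T_k(a)\to\nu$ for $\nu$-almost all $a$. Choose such a point $a\in\supp\nu$ with $G(a)\leq\frac14$. Suppose an ergodic $\nu'$ charges $B(a,r_{k_1})$. Then along a further subsequence, $T_k(b)\to\nu'$ for some $b$ in this ball. By \eqref{ac}, some coupling of $\nu$ and $\nu'$ charges the diagonal. So they are not mutually singular, and $\nu'=\nu$.

(b) The points given by (a) are $r_{k_1}$-separated, so there are finitely many. If $\nu,\nu'$ are ergodic and $\supp\nu'\subset\supp\nu$, then (a) applied to $\nu'$ gives $\nu=\nu'$. The rest follows from (S1).

(c) Increasing $k_1$, choose $a\in K$ with $G(a)\leq\zeta/2$. By \eqref{ac}, the assertion holds with $\zeta/2$ on $B(a,r_{k_1})$. By minimality, each point of $K$ almost surely reaches this ball. By compactness, each point near $K$ reaches it within a bounded time with probability at least $1-\zeta/2$. Now use the Markov property and $\|PT_k-T_k\|\to0$.

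(d) The set of points that can be reached from the initial point is countable. Pass to a subsequence along which $T_k(b)$ converges for all such $b$, and let $v_K(b)$ be the mass that the limit gives to $K$. Then $Pv_K=v_K$, so $v_K$ converges almost surely along the trajectory. By (c), $v_K\geq\frac23$ near $K$, and $v_K\leq\frac13$ near the other minimal sets. So the trajectory accumulates on at most one minimal set, and (S1) gives the result.
\end{proof}

\subsection{Uniqueness on the flag bundles}

For a minimal set $K\subset M$, let $Y_j$ be the part of $X_j$ lying over $K$.

\begin{prop}\label{uni}
Each $Y_j$ carries exactly one stationary measure.
\end{prop}

\begin{proof}
We use induction on $j$, the case $j=0$ being Proposition~\ref{fin}(b). Suppose $Y_j$ contains distinct minimal sets $K_1,K_2$. Both project onto the only minimal set in $Y_{j-1}$. Over one point of that set, choose unit vectors $v_1,v_2\in T_xM/E_{j-1}$ representing points of $K_1,K_2$.

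Let $v_{1,n},v_{2,n}$ be their normalised images at time $n$, and let $e^{\sigma_n}$ be the ratio of the lengths of the first and second images before normalisation. The point $b_t=[v_2+e^tv_1]$ is carried to $[v_{2,n}+e^{t+\sigma_n}v_{1,n}]$.

The lines $[v_{1,n}]$ and $[v_{2,n}]$ stay uniformly apart. So the path $\tau\mapsto[v_{2,n}+e^\tau v_{1,n}]$ is uniformly Lipschitz, and tends uniformly to $K_2$ and $K_1$ as $\tau\to-\infty$ and $\tau\to+\infty$. Hence there are constants $c,C>0$ such that, on some interval of length $c$ in $[-C,C]$, it lies in the set $J$ of points at distance at least $c$ from all minimal sets.

Let $n$ be an independent random time whose law is given by the coefficients of $T_k$. Since $J$ is closed and null for all stationary measures, for each $S$ we have
\[ \PP(|\sigma_n|\leq S)\leq\frac1c\int_{-S-C}^{S+C}T_k(b_t)(J)\,dt\to0\qquad(k\to\infty). \]
After passing to a subsequence, and exchanging $K_1$ and $K_2$ if necessary, we may assume that $\liminf_k\PP(\sigma_n>S)\geq\frac13$ for all $S$. Then for every $t$, some limit point of $T_k(b_t)$ gives $K_1$ mass at least $\frac13$. As $t\to-\infty$, this contradicts Proposition~\ref{fin}(c) for $K_2$.
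\end{proof}

\subsection{The Poisson equation}

We write $\omega_v$ for the modulus of continuity of a function $v$, and $\osc v$ for its oscillation.

\begin{prop}\label{poi}
Let $Y=Y_j$, with stationary measure $\nu$, and let $\phi$ be Lipschitz. There is a continuous function $u$ on $Y$ such that
\[ u-Pu=\phi-\int\phi\,d\nu,\qquad \omega_u(r)=O(|\log r|^{-4}). \]
\end{prop}

\begin{proof}
Choose $a\in\supp\nu$ with $G(a)\leq\frac14$. Since $\nu$ is the only stationary measure on $Y$, some average $R$ of powers of $P$ gives mass at least $c>0$ to $B(a,r_{k_1})$, from every point of $Y$. Let $T=RR_{k_1}\cdots R_{k-1}$. By \eqref{ac}, every continuous $v$ on $Y$ satisfies
\[ \osc Tv\leq(1-\tfrac c2)\osc v+2\omega_v(r_k). \]
For large $k$, the operator $T$ is a convex combination of powers $P^n$ with $n\leq k^{11}$. So $\|v-Tv\|\leq k^{11}\|v-Pv\|$, and hence
\begin{equation}\label{apr}
\osc v\leq C\big(k^{11}\|v-Pv\|+\omega_v(r_k)\big).
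\end{equation}

We may assume $\int\phi\,d\nu=0$. With $N=k^{31}$, put
\[ v_k=\sum_{n=1}^NP^n\phi,\qquad u_k=\sum_{n=0}^{N-1}\Big(1-\frac nN\Big)P^n\phi. \]
These functions have mean zero. By \eqref{eq}, the moduli of continuity of $v_k$, $u_k$ and $u_{k+1}$ at $r_k$ are $O(k^{-9})$. So \eqref{apr} gives $\|v_k\|=O(k^{11})$, and therefore $u_k-Pu_k=\phi-v_k/N=\phi+O(k^{-20})$. Applying \eqref{apr} again gives $\|u_{k+1}-u_k\|=O(k^{-9})$. Thus $u_k$ converges uniformly to a solution $u$, and $\omega_u(r_k)=O(k^{-8})$.
\end{proof}

\section{Synchronisation and the Sign of the Exponent}

\subsection{The two-point motion near the diagonal}

Let $g$ be typical, and let $K\subset M$ be a minimal set, with stationary measure $\rho$ and maximal exponent $\lambda$. Let $\Delta$ denote the diagonal. The set $K^2\setminus\Delta$ is invariant under the two-point motion.

\begin{prop}\label{two}
\begin{enumerate}[(a)]
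\item If $\lambda\geq0$, then $\PP(\dist(x_n,y_n)\to0)=0$ for all $(x,y)\in K^2\setminus\Delta$.
\item If $\lambda=0$, there is $r>0$ such that $\{0<\dist(x,y)<r\}$ is null for every stationary measure of the two-point motion on $K^2$.
\item If $\lambda>0$, then $\rho^{(2)}(\Delta)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu$ be the stationary measure on $Y_1$. By (S3), $\int\phi_1\,d\nu=\lambda$. Let $u$ be given by Proposition~\ref{poi} for $\phi_1$, and put
\[ \xi_i(a)=l_1(Dg_i,a)+u(g_ia)-u(a),\qquad\textrm{so that}\quad\sum_ip_i\xi_i=\lambda. \]
For $(x,y)\in K^2\setminus\Delta$ near the diagonal, let $a\in Y_1$ be the direction of $\exp_x^{-1}y$, and set
\[ s(x,y)=-\log\dist(x,y)-u(a). \]
Elsewhere, set $s=-\log\dist$. The increments of $s$ along the two-point motion are bounded. Fix $N$, let $I$ be the increment over $N$ steps, and let $\Xi$ be the sum of the corresponding $N$ values of $\xi$ along the trajectory of $a$. By Taylor's theorem and the bound on $\omega_u$,
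\begin{equation}\label{inc}
I=-\Xi+O(s^{-4})\qquad(s\to\infty).
\end{equation}

Suppose $\lambda>0$, and take $N=1$. Then $\E I\leq-\lambda/2$ whenever $s$ exceeds some $S$. So $s$, stopped on leaving $(S,\infty)$, is a supermartingale that is bounded below. It therefore cannot tend to infinity, which gives (a). Also, for small $\beta>0$ the function $V=e^{\beta s}$ satisfies $\E V(x_1,y_1)\leq\theta V(x,y)+C$ with $\theta<1$. So the laws of $(x_n,y_n)$ are tight in $K^2\setminus\Delta$. Since $\rho$ has no atoms, (S2) gives (c).

Now suppose $\lambda=0$. If all the $\xi_i$ vanished on $\supp\nu$, the function $\log|v|+u([v])$ modulo $1$ would be invariant on the part of $X_*$ over $\supp\nu$. Its level sets would be infinitely many disjoint closed invariant sets, contrary to Proposition~\ref{fin}(b). Hence $\int\sum_ip_i\xi_i^2\,d\nu>0$.

The summands of $\Xi$ are martingale differences. By Proposition~\ref{uni}, we can therefore choose $N$ such that $\E\Xi^2\geq1$ for every $a\in Y_1$. By \eqref{inc}, $\E I=O(s^{-4})$ and $\E I^2\geq\frac12$ for large $s$. So the expected increment of $s\pm1/s$ over $N$ steps is
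\[ \pm s^{-3}\,\E I^2+O(s^{-4}), \]
which has the sign $\pm$ whenever $s$ exceeds some large $S$. Applying the supermartingale argument to $s-1/s$ gives (a).

For (b), let $V=s+1/s$ where $s>S$, and $V=S+1/S$ elsewhere. The expected increment of $V$ over $N$ steps is non-negative everywhere, and positive where $s>S$. Under a stationary measure on $K^2\setminus\Delta$, the mean increment of $\min(V,t)$ is zero for each $t$. The increments are bounded, so by dominated convergence the same holds for $V$. Hence $\{s>S\}$ is null.
\end{proof}

\subsection{First main result}

\begin{proof}[Proof of Theorem~A]
Almost every $g$ is typical, and we prove the conclusions for every typical $g$. The opening assertions are in Proposition~\ref{fin}.

If $\lambda<0$, then $\rho$-almost every point has an almost surely stable trajectory, and the sample measure has finite support ([LeJan87], Lemme~3 and Propositions~2 and~3). By Theorem~2.2.14 of [New14], almost sure stability extends to every point of the minimal set $K$. This is (a).

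If $\lambda=0$, Proposition~\ref{two}(b) applied to $\rho^{(2)}$ shows that the support of the sample measure is almost surely $r$-separated. If $\lambda>0$, Proposition~\ref{two}(c) shows that the sample measure has no atoms. Together with Proposition~\ref{two}(a), this proves (b) and (c).

Synchronisation in the mean implies (i) and (ii). It also forces $\rho^{(2)}(\Delta)=1$, so that $\lambda\leq0$. If the system is synchronising, then (b) excludes $\lambda=0$, since $K$ is infinite.

Conversely, assume (i) and (ii). If $\lambda<0$, then (iii) holds, and Newman's theorem gives stable synchronisation. Suppose $\lambda=0$. Every stationary measure of the two-point motion has both marginals equal to $\rho$, and so is carried by $K^2$. If it charged $K^2\setminus\Delta$, then by (ii) it would charge $\{0<\dist<r\}$, which is impossible. So it is carried by $\Delta$, and (S1) gives synchronisation in the mean.
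\end{proof}

\subsection{Removing null exponents}

From now on $p$ is fixed. An \emph{oscillation} consists of a chart on $M$, a smooth function $\chi:M\to[0,1]$ compactly supported in this chart, and a smooth $\mathbb Z^d$-periodic map $\Theta:\R^d\to\R^d$ with $\|D\Theta\|$ small. In the chart, put
\[ h_k(x)=x+\eps_k^2\,\chi(x)\,\Theta(x/\eps_k^2),\qquad A(x,y)=I+\chi(x)D\Theta(y), \]
and extend both by the identity. For large $k$, $h_k$ is a diffeomorphism. It tends uniformly to the identity, and $Dh_k(x)=A(x,x/\eps_k^2)+o(1)$.

Let $g^k$ be the tuple $(g_i\circ h_k)$. For the oscillations that we use, this is the tuple of Section~1.1 with $h$ replaced by $h\circ h_k$. For a flag $a\in X_d$ we write $x$ for its base point, and we let $A(x,y)$ act on flags at $x$. Define a Markov operator on $X_d$ by
\[ P^\Theta\phi(a)=\int_{[0,1]^d}(P\phi)(A(x,y)a)\,dy. \]
It moves base points exactly as $P$ does.

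\begin{lemma}\label{hom}
Fix $h$ and an oscillation. The following holds $\Q$-almost surely. Suppose that, along a subsequence, $g^k$ satisfies $(N_k)$ and has a stationary measure $\nu_k$ on $X_d$, with $\nu_k\to\nu_\infty$. Then $\nu_\infty$ is $P^\Theta$-stationary, and for each $j$,
\begin{equation}\label{lim}
\int\sum_ip_i\,l_j(Dg_i^k,a)\,d\nu_k(a)\to\iint\big[l_j(A(x,y),a)+\phi_j(A(x,y)a)\big]\,dy\,d\nu_\infty(a).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(a,y)$ be smooth, compactly supported over the chart, and periodic with mean zero in $y$. Put $\Phi_k(a)=\Phi(a,x/\eps^2)$. Write $\Phi$ as a divergence in $y$, and integrate by parts using (P3). This gives $\|\tilde P\Phi_k\|=O(\eps)$, where $\tilde P$ refers to $g^k$.

The Lipschitz constants of $\Phi_k$ and $h\circ h_k$ on $X_d$ are $O(\eps^{-2})$. So Lemma~\ref{fresh} applies to $g^k$ and to $\Phi_k$, rescaled to take values in $[0,1]$. Use the Borel--Cantelli lemma, and integrate the resulting estimate against $\nu_k$. Almost surely, $\int\Phi_k\,d\nu_k\to0$ along every subsequence as in the statement.

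Taking a countable dense set of functions $\Phi$, we find that over the chart, the joint law of $a$ and $x/\eps^2$ modulo $\mathbb Z^d$ under $\nu_k$ converges to $\nu_\infty\otimes dy$. Both assertions follow by passing to the limit.
\end{proof}

\begin{lemma}\label{lag}
Let $F$ be a continuous real function on a neighbourhood of $I$ in the space of $d\times d$ matrices, with $F(tI)=c\log t$ for some $c\neq0$. For every small $\eta>0$ there is $\Theta\in C_c^\infty((0,1)^d,\R^d)$ with $\|D\Theta\|<\eta$ and $\int F(I+D\Theta)\,dy\neq0$.
\end{lemma}

\begin{proof}
Suppose not. For $A$ near $I$, choose $\Theta_0$ with $\|D\Theta_0\|<\eta/2$ and $I+D\Theta_0=A$ on some cube. Compare $\Theta_0$ with $\Theta_0+\tau\chi_0(y)\theta(y_j/\tau)e_i$. Here $\chi_0$ is a cutoff supported in the cube, and $\theta$ is $1$-periodic with $|\theta'|<\eta/4$. Let $\tau\to0$, and then let $\chi_0$ increase to $1$ on the cube. Writing $E_{ij}$ for the elementary matrix, we obtain
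\[ \int_0^1F(A+\theta'(t)E_{ij})\,dt=F(A). \]
Letting $\theta'$ approach a function with values $\pm\beta$ gives $F(A+\beta E_{ij})+F(A-\beta E_{ij})=2F(A)$ for small $\beta$. So near $I$, the function $F$ is affine in each entry separately, and is therefore a polynomial. This contradicts $F(tI)=c\log t$.
\end{proof}

\begin{lemma}\label{cho}
Let $g$ be typical, let $K\subset M$ be minimal, and let $\eta>0$. There is an oscillation with the following properties: $h_k$ is $\eta$-close to the identity in $C^1$ for large $k$; $\supp\chi$ meets no minimal set other than $K$; and the right-hand side of \eqref{lim} is non-zero for every $j$ and every $P^\Theta$-stationary measure $\nu_\infty$ on $Y_d$. The oscillation can be taken from a countable family that does not depend on $g$.
\end{lemma}

\begin{proof}
Let $\nu$ be the stationary measure on $Y_d$, and let $\lambda_j=\int\phi_j\,d\nu$. By Proposition~\ref{poi}, there are continuous $u_j$ with $u_j-Pu_j=\phi_j-\lambda_j$. Put
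\[ \Psi_j(a,A)=l_j(A,a)+u_j(Aa)-u_j(a). \]
Substitute $\phi_j=\lambda_j+u_j-Pu_j$ into the right-hand side of \eqref{lim}. Since $\nu_\infty$ is $P^\Theta$-stationary, we obtain
\begin{equation}\label{shift}
\lambda_j+\iint\Psi_j(a,A(x,y))\,dy\,d\nu_\infty(a).
\end{equation}

Take a small open coordinate ball $U$ that meets $K$ and whose closure misses the other minimal sets. Put $F_j(A)=\int_{x\in U}\Psi_j(a,A)\,d\nu(a)$. Scalar matrices fix all flags, so $F_j(tI)=\rho(U)\log t$, where $\rho$ is the stationary measure on $K$. Lemma~\ref{lag} gives a map $\Theta_j$ for each $F_j$, with derivative as small as we wish.

Place rescaled copies of $\Theta_1,\dots,\Theta_d$ in disjoint cubes of volumes $t_1,\dots,t_d$, and call the sum $\Theta_*$. Each $\int F_j(I+D\Theta_*)\,dy$ is a non-zero linear function of $(t_1,\dots,t_d)$. So we can choose the volumes to make all $d$ integrals non-zero. Taking $\chi$ supported in $U$ and close enough to its indicator function, we find that the continuous functions
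\[ \bar\Psi_j(a)=\int_{[0,1]^d}\Psi_j(a,I+\chi(x)D\Theta_*(y))\,dy \]
all have non-zero $\nu$-integral. This is an open condition, so the chart, $\chi$ and $\Theta_*$ can be taken from countable families.

Finally, for small rational $s>0$, let $\Theta$ be the periodic extension of the map equal to $s\Theta_*(y/s)$ on $[0,s]^d$ and zero on the rest of $[0,1]^d$. Then \eqref{shift} equals $\lambda_j+s^d\int\bar\Psi_j\,d\nu_\infty$. Also $\|P^\Theta-P\|=O(s^d)$. So by Proposition~\ref{uni}, all $P^\Theta$-stationary measures on $Y_d$ tend to $\nu$ as $s\to0$. For small $s$, then, \eqref{shift} is non-zero, whether or not $\lambda_j=0$.
\end{proof}

\subsection{Second main result}

\begin{proof}[Proof of Theorem~B]
Smooth tuples are $C^1$-dense, so we may start from a smooth $f$. Take $k_0$ large, and let $\mathcal H$ be a small $C^1$-open neighbourhood of the identity among smooth diffeomorphisms. For typical $g$, let $Z(g)<\infty$ be the number of non-hyperbolic ergodic stationary measures on $M$.

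Let $z$ be the least integer with the following property: for some $h\in\mathcal H$, the set $\mathcal A$ of perturbations for which $g$ is typical and $Z(g)=z$ has positive outer $\Q$-measure. It suffices to show that $z=0$. Suppose that $z\geq1$.

For each element of $\mathcal A$, apply Lemma~\ref{cho} to a minimal set $K$ whose measure is not hyperbolic. Take $\eta$ so small that $h\circ h_k\in\mathcal H$ for large $k$. Shrinking $\mathcal A$, we may assume that the oscillation is the same throughout $\mathcal A$, and that $\mathcal A$ has outer measure $q>0$.

Let $\mathcal G_k$ be the event that $g^k$ satisfies $(N_n)$, and \eqref{cp} on $M$, at every level $n\geq k_1$. By the uniformity in Proposition~\ref{coin} and Corollary~\ref{equi}, we can fix $k_1$ so that $\Q(\mathcal G_k)\geq1-q/2$ for all large $k$. So the set $\mathcal A'$ of elements of $\mathcal A$ that lie in infinitely many $\mathcal G_k$ has positive outer measure. Discarding a null set, we may assume that on $\mathcal A'$ every $g^k$ is typical and the conclusion of Lemma~\ref{hom} holds.

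Fix an element of $\mathcal A'$. Let $\rho_1,\dots,\rho_N$ be the ergodic stationary measures of $g$, with $\supp\rho_1=K$. Near the other supports $h_k$ is the identity. So $\rho_2,\dots,\rho_N$ are ergodic stationary measures of $g^k$, with unchanged exponents. We claim that if $k$ is large and $\mathcal G_k$ occurs, then all the other ergodic stationary measures of $g^k$ are hyperbolic.

If not, take a sequence of non-hyperbolic ones. Lift them to ergodic stationary measures $\nu_k$ on $X_d$, and pass to a limit $\nu_\infty$. By Lemma~\ref{hom}, $\nu_\infty$ is $P^\Theta$-stationary. So its projection to $M$ is a convex combination of $\rho_1,\dots,\rho_N$.

For each $i\geq2$, apply Proposition~\ref{fin}(a) to $g^k$ and $\rho_i$. It gives a ball centred in $\supp\rho_i$, of radius $r_{k_1}$ \emph{independent of $k$}, that is null for the projection of $\nu_k$. Hence $\rho_i$ does not occur in the convex combination, and $\nu_\infty$ is carried by $Y_d$. By (S3) and Lemmas~\ref{hom} and~\ref{cho}, all the exponents of our sequence converge to non-zero limits. This contradiction proves the claim.

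Thus every element of $\mathcal A'$ satisfies $Z(g^k)=z-1$ for some $k$. So for some $k$ this holds on a set of positive outer measure, contradicting the minimality of $z$.
\end{proof}

\begin{proof}[Proof of Corollary~C]
The typical tuples $g$ with $Z(g)=0$ are dense in $\mathcal U$. It suffices to prove the conclusions on a $C^1$-neighbourhood of each of them.

By (i) and Proposition~\ref{uni}, $g$ has only one stationary measure on each $X_j$. All stationary measures of $C^1$-nearby tuples are close to these. So by (S3), all their exponents are close to those of $g$, and are non-zero.

If $\lambda<0$, the minimal set of a nearby tuple has stable trajectories. (For a negative maximal exponent, this needs only the uniform continuity of the derivatives.) The first alternative then follows from Theorems~2.2.14 and~3.2.1 of [New14].

If $\lambda>0$, then for a nearby tuple $\int\phi_1\,d\nu>0$ for every stationary $\nu$ on $X_1$. So $\sum_{n<N}P^n\phi_1\geq1$ everywhere, for some $N$. Near the diagonal, $-\log\dist(x_{nN},y_{nN})$ is then a supermartingale. The second alternative follows as in Proposition~\ref{two}.
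\end{proof}

\section{Example}

Let $M$ be the two-dimensional torus, and let $m=5$. Let $f_1,f_2$ be the automorphisms with matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Let $f_3=\sigma\times\sigma$ and $f_4=\tau\times\tau$, where $\sigma,\tau$ are hyperbolic projective maps of the circle with no common fixed point. Let $f_5$ be a minimal translation.

The map $f_3$ has a sink whose basin is open and dense. Any pair of points can be moved into this basin by a power of $f_5$, and then into a small ball that $f_3$ contracts into itself. By compactness, this persists under $C^1$-small perturbations. So (i) and (ii) hold for all tuples near $f$.

We use Furstenberg's theorem [Fur63], together with the standard fact that the convergence to the exponent is uniform in the initial vector. It gives an $N$ with the following two properties, where $w$ is a random word of length $N$.
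\begin{itemize}
\item For the weights $(\frac12,\frac12,0,0,0)$, we have $\E\log|Df_wv|>0$ for all unit vectors $v$.
\item For the weights $(0,0,\frac12,\frac12,0)$, we have $\E\log\|Df_w(x)\|<0$ for all $x$.
\end{itemize}
Both properties persist under small changes of the maps and of the weights.

Now let $g$ be a typical tuple near $f$. For each $p$ there is only one stationary measure on $X_1$, so $\lambda$ is continuous in $p$. By the above it takes both signs, and hence it vanishes somewhere on every path from one of these regions of weights to the other. Theorem~A applies at every point of such a path. Where $\lambda<0$, the system is stably synchronising. Where $\lambda>0$, it does not synchronise even in the mean. Where $\lambda=0$, the trajectories of any two distinct points of $K$ almost surely spend asymptotically all their time close together, and yet separate infinitely often.

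\subsection*{References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[Ara00] Ara\'ujo, V., Attractors and time averages for random maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{17}.

[Arn98] Arnold, L., \emph{Random Dynamical Systems}, Springer.

[Bal77] Ball, J.~M., Convexity conditions and existence theorems in nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} \textbf{63}.

[Bax91] Baxendale, P.~H., Statistical equilibrium and two-point motion for a stochastic flow of diffeomorphisms, \emph{Spatial Stochastic Processes} (Progress in Probability \textbf{19}).

[BB03] Baraviera, A., Bonatti, C., Removing zero Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} \textbf{23}.

[BBD14] Bochi, J., Bonatti, C., D\'iaz, L.~J., Robust vanishing of all Lyapunov exponents for iterated function systems, \emph{Math. Z.} \textbf{276}.

[BM18] Barrientos, P.~G., Malicet, D., Extremal exponents of random products of conservative diffeomorphisms, arXiv:1809.08619.

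[BM24] Barrientos, P.~G., Malicet, D., Mostly contracting random maps, preprint.

[Bre60] Breiman, L., The strong law of large numbers for a class of Markov chains, \emph{Ann. Math. Statist.} \textbf{31}.

[BRH17] Brown, A., Rodriguez Hertz, F., Measure rigidity for random dynamics on surfaces and related skew products, \emph{J. Amer. Math. Soc.} \textbf{30}.

[BS88] Baxendale, P.~H., Stroock, D.~W., Large deviations and stochastic flows of diffeomorphisms, \emph{Probab. Theory Related Fields} \textbf{80}.

[BZ26] B\'enard, T., Zhang, Z., Rigidity and equidistribution of random walks by diffeomorphisms near the conservative regime, arXiv:2605.27008.

[CGS15] Cranston, M., Gess, B., Scheutzow, M., Weak synchronization for isotropic flows, arXiv:1510.09096.

[DD25] DeWitt, J., Dolgopyat, D., Conservative coexpanding on average diffeomorphisms, arXiv:2503.06855.

[Fur63] Furstenberg, H., Noncommuting random products, \emph{Trans. Amer. Math. Soc.} \textbf{108}.

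[GHL25] Goverse, V., Homburg, A.~J., Lamb, J.~S.~W., Intermittent two-point dynamics at the transition to chaos for random circle endomorphisms, preprint.

[HM06] Hairer, M., Mattingly, J.~C., Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} \textbf{164}.

[HSY92] Hunt, B.~R., Sauer, T., Yorke, J.~A., Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} \textbf{27}.

[KN04] Kleptsyn, V., Nalskii, M., Contraction of orbits in random dynamical systems on the circle, \emph{Funct. Anal. Appl.} \textbf{38}.

[KN07] Kleptsyn, V., Nalskii, M., Persistence of nonhyperbolic measures for $C^1$-diffeomorphisms, \emph{Funct. Anal. Appl.} \textbf{41}.

[KV83] Kaimanovich, V.~A., Vershik, A.~M., Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} \textbf{11}.

[LeJan87] Le Jan, Y., \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{23}.

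[Mal17] Malicet, D., Random walks on $\mathrm{Homeo}(S^1)$, \emph{Comm. Math. Phys.} \textbf{356}.

[MOP20] Mohanty, S., O'Donnell, R., Paredes, P., Explicit near-Ramanujan graphs of every degree, \emph{Proceedings of STOC 2020}.

[New14] Newman, J., Necessary and sufficient conditions for stable synchronisation in random dynamical systems, arXiv:1408.5599.

[OP18] Obata, D., Poletti, M., On the genericity of positive exponents of conservative skew products with two-dimensional fibers, arXiv:1809.03874.

[Pot21] Potrie, R., A remark on uniform expansion, arXiv:2103.02364.

[Sta83] Stallings, J.~R., Topology of finite graphs, \emph{Invent. Math.} \textbf{71}.

[SW00] Shub, M., Wilkinson, A., Pathological foliations and removable zero exponents, \emph{Invent. Math.} \textbf{139}.

[Tsu05] Tsujii, M., Physical measures for partially hyperbolic surface endomorphisms, \emph{Acta Math.} \textbf{194}.

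}

\end{document}
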